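\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\large\bf Nearly Tri-Bimaximal Neutrino Mixing with One Free Parameter\\
and a Lower Bound on CP Violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We combine a tri-bimaximal neutrino sector with a Hermitian charged lepton
mass matrix $M_l$ that has two texture zeros and only real or purely imaginary
entries. The charged lepton masses and $\theta_{13}$ then fix $M_l$ up to
discrete choices. We prove that exactly three such ans\"atze survive present
data, and solve them without approximation. One of them gives
$\sin^2\theta_{12}=0.3064$ and $\sin^2\theta_{23}=0.4886$, both within
$0.5\sigma$ of the latest global fit for normal ordering, together with
$\delta=\pm 96^\circ$. We also find the necessary and sufficient condition on
the mixing parameters for an arbitrary Hermitian $M_l$ to have a vanishing
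(1,1) entry. This single zero forbids CP conservation. At the best-fit angles it
requires $|{\cal J}|\geq 0.026$.
\end{abstract}

\section{Introduction}

Reactor experiments have turned $\theta_{13}$ \cite{DB} and $\theta_{12}$
\cite{JUNO} into precision observables. In the standard parametrization of the
lepton mixing matrix $V$, with $s_{ij}=\sin\theta_{ij}$ and
$c_{ij}=\cos\theta_{ij}$, the angles and the Dirac phase follow from
\begin{gather}
|V_{e3}|^2=s_{13}^2,\qquad |V_{e2}|^2=s_{12}^2c_{13}^2,\qquad
|V_{\mu3}|^2=s_{23}^2c_{13}^2,\nonumber\\
|V_{\tau2}|^2=c_{12}^2s_{23}^2+s_{12}^2c_{23}^2s_{13}^2+X\cos\delta ,
\label{std}
\end{gather}
where $X=2s_{12}c_{12}s_{23}c_{23}s_{13}$. The Jarlskog invariant \cite{J} is
${\cal J}=\frac12Xc_{13}^2\sin\delta$. The NuFit 7.0 analysis \cite{NuFit}
includes 207.2 days of JUNO data. For normal ordering, with the tabulated
atmospheric data, it gives
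\begin{align}
s_{12}^2&=0.3038^{+0.0054}_{-0.0056}, & s_{13}^2&=0.02237^{+0.00052}_{-0.00060},
\nonumber\\
s_{23}^2&=0.480^{+0.025}_{-0.015}, & \delta&=\left(211^{+27}_{-39}\right)^\circ .
\label{data}
\end{align}
We shall call a mixing pattern {\it viable} if
\begin{equation}
0.285\leq s_{12}^2\leq0.325,\qquad 0.020\leq s_{13}^2\leq0.025,\qquad
0.40\leq s_{23}^2\leq0.60 .
\label{box}
\end{equation}
These intervals contain the $3\sigma$ ranges of Ref.~\cite{NuFit} for both mass
orderings.

The data remain close to the tri-bimaximal pattern of Harrison, Perkins and
Scott \cite{HPS},
\begin{equation}
V_0=\begin{pmatrix}
\sqrt{2/3}&1/\sqrt3&0\\
-1/\sqrt6&1/\sqrt3&1/\sqrt2\\
1/\sqrt6&-1/\sqrt3&1/\sqrt2
\end{pmatrix}.
\end{equation}
Xing \cite{Xing} assigned $V_0$ to the neutrino sector and corrected it by
either of two Hermitian charged lepton textures with $(M_l)_{11}=0$. In each,
a mass ratio sets the size of the correction and only one parameter, a phase, is
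free. The resulting values $s_{13}^2\approx0.0024$ and $0.00014$ are now
excluded.

Most later proposals use more parameters. A charged lepton rotation with a free
angle and a free phase fits the data and yields a sum rule for $\cos\delta$
\cite{SR,Petcov}, but $\theta_{12}$ is then an input. The two-parameter
trimaximal patterns TM$_1$ and TM$_2$ \cite{TM} do predict the solar angle. Their
values $s_{12}^2=0.318$ and $0.341$ lie $2.6\sigma$ and about $7\sigma$ above
Eq.~(\ref{data}). Ref.~\cite{KK} gives a recent assessment of these schemes. The
asymmetric grand unified texture of Ref.~\cite{RRX} uses quark data and one
phase, and gives $s_{12}^2\approx0.315$. For patterns derived from discrete
flavor and CP symmetries, see Ref.~\cite{Ding}.

Closest to the present work are two numerical studies of texture zeros in $M_l$
with tri-bimaximal neutrinos. Ref.~\cite{Acosta} treats real matrices.
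Ref.~\cite{BFG} classifies Hermitian two-zero patterns and scans one modulus and
two phases to accommodate the three mixing angles.

The purpose of this paper is to recover the one-parameter predictivity of
Ref.~\cite{Xing} in agreement with present data. We keep two zeros and require
every entry of $M_l$ to be real or purely imaginary, a restriction borrowed from
studies of quark mass matrices \cite{RI}. This leads to three ans\"atze in which
$\theta_{12}$, $\theta_{23}$ and $\cos\delta$ are all determined by
$\theta_{13}$ and the charged lepton masses. We prove that there are no others.
We also determine exactly what $(M_l)_{11}=0$ implies when all other entries and
phases are free. The zero patterns themselves are known. To our knowledge the
predictions, the completeness proof and the bound on CP violation are new.

\section{Nearly tri-bimaximal mixing from two texture zeros}

Let the neutrino mass matrix be diagonalized by $V_0$, up to Majorana phases,
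and let $M\equiv M_l$ be Hermitian in the same basis:
\begin{equation}
M=U_l\Lambda U_l^\dagger,\qquad
\Lambda={\rm Diag}\{\lambda_e,\lambda_\mu,\lambda_\tau\},\qquad
V=U_l^\dagger V_0 ,
\end{equation}
with $|\lambda_\alpha|=m_\alpha$. We use $m_e=0.511$, $m_\mu=105.658$ and
$m_\tau=1776.93$ \cite{PDG}. All masses and matrix entries are in MeV.

Three operations leave every $|V_{\alpha i}|$ unchanged:
\begin{equation}
M\to-M,\qquad M\to M^*,\qquad M\to QMQ,\quad
Q=\begin{pmatrix}-1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\label{equiv}
\end{equation}
The second reverses the sign of $\delta$. The third has no effect because the
columns of $V_0$ are eigenvectors of $Q$. We regard matrices related by
Eq.~(\ref{equiv}) as equivalent, and choose $\lambda_\tau=+m_\tau$.

Let $u$ be the normalized eigenvector of $M$ with eigenvalue $\lambda_e$. Then
\begin{equation}
2s_{13}^2=|u_2+u_3|^2,\qquad
q\equiv1-3s_{12}^2c_{13}^2=1-|u_1+u_2-u_3|^2 .
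\label{erow}
\end{equation}
{\it A viable $M$ with a diagonal zero has $\lambda_\mu=-m_\mu$.} Indeed, if
$\lambda_\mu=+m_\mu$, then $0=M_{jj}\geq m_\mu(1-|u_j|^2)-m_e|u_j|^2$ gives
$|u_j|^2>0.995$. By Eq.~(\ref{erow}) this means $s_{13}^2<0.005$ for $j=1$ and
$s_{13}^2>0.4$ for $j=2,3$.

The spectrum is therefore $(\lambda_e,-m_\mu,m_\tau)$ with $\lambda_e=\pm m_e$.
Define
\begin{equation}
S={\rm Tr}\,M=m_\tau-m_\mu+\lambda_e,\qquad
D=(m_\mu+\lambda_e)(m_\tau-\lambda_e),
\end{equation}
so that $1670<S<1672$ and $186892<D<188601$. The matrix $(m_\mu+M)(m_\tau-M)$
annihilates the muon and tau eigenvectors. Hence
\begin{equation}
D\,uu^\dagger=m_\mu m_\tau+(m_\tau-m_\mu)M-M^2 .
\label{proj}
\end{equation}

Our first two ans\"atze are
\begin{equation}
M^{(A)}=\begin{pmatrix}a&ib&0\\-ib&0&ic\\0&-ic&d\end{pmatrix},\qquad
M^{(B)}=\begin{pmatrix}0&ib&-c\\-ib&a&0\\-c&0&d\end{pmatrix},
\label{AB}
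\end{equation}
with $b,c>0$ and $a<d$. Ansatz B contains the off-diagonal entries of both
textures of Ref.~\cite{Xing} at once. Both A and B belong to the type-II class
of Ref.~\cite{BFG}, taken at fixed phases.

The two matrices share the characteristic polynomial
$t(t-a)(t-d)-b^2(t-d)-c^2(t-a)$. Evaluating it at $t=a$ and $t=d=S-a$ gives
\begin{align}
b^2&=\frac{(\lambda_e-a)(m_\mu+a)(m_\tau-a)}{d-a},\nonumber\\
c^2&=\frac{(d-\lambda_e)(m_\mu+d)(m_\tau-d)}{d-a}.
\label{bc}
\end{align}
Only $a$ is free, with $\max(-m_\mu,\lambda_e-m_\mu)<a<\lambda_e$.

Each matrix has the form $PTP^\dagger$, with $T$ real symmetric and
$P={\rm Diag}\{1,i,1\}$. Thus $u=(x,iy,z)^{\rm T}$ with $x,y,z$ real, and
Eq.~(\ref{erow}) becomes
\begin{equation}
x^2=1-2s_{13}^2,\qquad q=2xz .
\label{xz}
\end{equation}
The (1,1) and (1,3) entries of Eq.~(\ref{proj}), combined with
Eq.~(\ref{bc}), now yield
\begin{align}
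{\rm A:}\quad 1-2s_{13}^2&=\frac{(m_\mu+a)(m_\tau-a)(d-\lambda_e)}{D\,(d-a)},
& q&=\frac{2bc}{D};
\label{solA}\\
{\rm B:}\quad 1-2s_{13}^2&=\frac{(\lambda_e-a)(d-\lambda_e)}{D},
& q&=\frac{2c(\lambda_e-a)}{D}.
\label{solB}
\end{align}
The expression for $1-2s_{13}^2$ increases with $a$ in case A and decreases
with $a$ in case B. So $\theta_{13}$ fixes $a$ uniquely for each sign of
$\lambda_e$. We label the solutions A$_\pm$ and B$_\pm$ by that sign.

The third ansatz has both zeros on the diagonal:
\begin{equation}
M^{(C)}=\begin{pmatrix}
0&-f&g\sin\alpha\\-f&0&ig\cos\alpha\\ g\sin\alpha&-ig\cos\alpha&S
\end{pmatrix},\qquad f,g>0 .
\label{C}
\end{equation}
Its determinant is $-f^2S$, which forces $\lambda_e=+m_e$. The determinant and
${\rm Tr}\,M^2$ give
\begin{equation}
f^2=\frac{m_em_\mu m_\tau}{S},\qquad
f^2+g^2=m_\mu m_\tau-m_e(m_\tau-m_\mu),
\label{fg}
\end{equation}
so $f=7.575$ and $g=432.24$. Only $\alpha$ is free.

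Direct multiplication shows that $M^{(C)}=RFR^\dagger$, where
\begin{equation}
R=\begin{pmatrix}\cos\alpha&-i\sin\alpha&0\\-i\sin\alpha&\cos\alpha&0\\0&0&-i
\end{pmatrix},\qquad
F=\begin{pmatrix}0&-f&0\\-f&0&g\\0&g&S\end{pmatrix}.
\end{equation}
Here $F$ is a Fritzsch matrix \cite{F}. Its electron eigenvector $o$ obeys
$o_2/o_1=-m_e/f$ and $o_3/o_2=-g/(m_\tau-m_\mu)$, so that
\begin{equation}
o=(0.99758,\,-0.06729,\,0.01740)^{\rm T}.
\label{o}
\end{equation}
Inserting $u=Ro$ in Eq.~(\ref{erow}), we obtain
\begin{align}
{\rm C:}\quad 2s_{13}^2&=o_2^2\cos^2\alpha+(o_1\sin\alpha+o_3)^2,\nonumber\\
q&=-2o_1o_2+2o_3(o_1+o_2)\sin\alpha .
\label{solC}
\end{align}
The first relation is quadratic in $\sin\alpha$. We call its positive and
negative roots C$_+$ and C$_-$.

\section{Constraints on mixing angles and CP violation}

Eqs.~(\ref{solA}), (\ref{solB}) and (\ref{solC}) determine
$s_{12}^2=(1-q)/(3c_{13}^2)$ exactly. To leading order in $s_{13}$ and the mass
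ratios, they read
\begin{align}
{\rm A,\ B:}\quad s_{12}^2&\approx\frac{1}{3c_{13}^2}
\left(1-2\sqrt2\,s_{13}\sqrt{\frac{m_\mu}{m_\tau}}\right),\nonumber\\
{\rm C:}\quad s_{12}^2&\approx\frac{1}{3c_{13}^2}
\left(1-2\sqrt{\frac{m_e}{m_\mu}}\right),
\end{align}
where $m_e$ is neglected in the first line. A charged lepton mass ratio thus
controls how far $s_{12}^2$ falls below $1/3$. Only the exact formulas are used
in what follows.

For the other observables, consider
\begin{equation}
W=V_0^{\rm T}MV_0=V^\dagger\Lambda V .
\end{equation}
The second form gives $W_{ii}=\sum_\beta\lambda_\beta|V_{\beta i}|^2$, and the
first gives
\begin{align}
2W_{33}&=S-M_{11}+2\,{\rm Re}\,M_{23},\nonumber\\
3W_{22}&=S+2\,{\rm Re}\,(M_{12}-M_{13}-M_{23}).
\label{W}
\end{align}
All three ans\"atze have ${\rm Re}\,M_{23}=0$. Since the columns of $V$ are
normalized, Eq.~(\ref{W}) leads to
\begin{align}
s_{23}^2&=\frac{m_\tau c_{13}^2+\lambda_es_{13}^2-\frac12(S-M_{11})}
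{(m_\tau+m_\mu)c_{13}^2},\nonumber\\
3|V_{\tau2}|^2&=1+\frac{(m_\mu+\lambda_e)q+2\,{\rm Re}\,(M_{12}-M_{13})}
{m_\tau+m_\mu}.
\end{align}
Then $\cos\delta$ follows from Eq.~(\ref{std}).

Table 1 evaluates these formulas at $s_{13}^2=0.02237$. The $1\sigma$ error on
$\theta_{13}$ moves each value of $s_{12}^2$ by at most $0.0003$.

\begin{table}[ht]
\centering\small
\begin{tabular}{clcccrcc}
\hline
&Parameters&$q$&$s_{12}^2$&$s_{23}^2$&$\cos\delta$&$\delta$&$|{\cal J}|$\\
\hline
A$_+$&$(-4.223,\,22.56,\,423.4)$&0.1013&0.3064&0.4886&$-0.103$&$264^\circ$&0.0335\\
A$_-$&$(-5.199,\,22.34,\,423.5)$&0.1013&0.3064&0.4886&$-0.104$&$264^\circ$&0.0335\\
B$_+$&$(-101.137,\,21.46,\,84.40)$&0.0910&0.3099&0.4897&$0.339$&$290^\circ$&0.0318\\
B$_-$&$(-101.233,\,21.14,\,93.64)$&0.1009&0.3065&0.4900&$0.364$&$291^\circ$&0.0314\\
C$_+$&$\sin\alpha=0.1840$&0.1402&0.2932&0.4897&$-0.652$&$229^\circ$&0.0252\\
C$_-$&$\sin\alpha=-0.2190$&0.1272&0.2976&0.4897&$0.281$&$286^\circ$&0.0321\\
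\hline
\end{tabular}
\caption{Predictions of the three ans\"atze. The parameters listed for A and B
are $(a,b,c)$ in MeV. Each solution has a complex conjugate partner with
$\delta\to360^\circ-\delta$; the value above $180^\circ$ is shown.}
\end{table}

All six solutions are viable. Ansatz A is almost insensitive to the sign of
$\lambda_e$, and its solar and atmospheric angles differ from Eq.~(\ref{data})
by $0.5\sigma$ and $0.3\sigma$. It has one parameter fewer than TM$_1$, whose
solar angle is off by $2.6\sigma$. It also has one parameter fewer than the
single charged lepton rotation, which gives nearly the same $\theta_{23}$ and
$\delta$ \cite{KK} but leaves $\theta_{12}$ free.

The solar deviations of B$_+$, B$_-$, C$_+$ and C$_-$ are $+1.1\sigma$,
$+0.5\sigma$, $-1.9\sigma$ and $-1.1\sigma$. All tabulated phases lie in the
$3\sigma$ range $128^\circ$--$366^\circ$ for normal ordering \cite{NuFit}.
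Only that of C$_+$ lies in the $1\sigma$ range. The phase of A exceeds the best
fit by about twice the quoted error.

We now drop all assumptions on $M$ except Hermiticity and $M_{11}=0$. This
covers B, C, the Fritzsch texture and both textures of Ref.~\cite{Xing}. From
$M=V_0WV_0^{\rm T}$ we have
\begin{equation}
3M_{11}=2W_{11}+W_{22}+2\sqrt2\,{\rm Re}\,W_{12}.
\label{M11}
\end{equation}
So $M_{11}=0$ requires $(2W_{11}+W_{22})^2\leq8|W_{12}|^2$. Equivalently,
\begin{equation}
(2W_{11}-W_{22})^2\leq8\left(|W_{12}|^2-W_{11}W_{22}\right).
\label{ineq}
\end{equation}
Conversely, suppose a unitary $V$ satisfies Eq.~(\ref{ineq}). Rephasing its
second column changes no oscillation parameter and gives $W_{12}$ any desired
phase. We can therefore make Eq.~(\ref{M11}) vanish. Then $M=V_0WV_0^{\rm T}$
has the required zero, spectrum and mixing matrix.

To write Eq.~(\ref{ineq}) in terms of observables, set
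\begin{equation}
w_1=\lambda_ec_{13}^2+s_{13}^2(m_\tau c_{23}^2-m_\mu s_{23}^2),\qquad
w_2=m_\tau s_{23}^2-m_\mu c_{23}^2 .
\end{equation}
The standard parametrization gives
\begin{align}
W_{11}&=c_{12}^2w_1+s_{12}^2w_2-(m_\tau+m_\mu)X\cos\delta,\nonumber\\
W_{22}&=s_{12}^2w_1+c_{12}^2w_2+(m_\tau+m_\mu)X\cos\delta .
\end{align}
The minor $W_{11}W_{22}-|W_{12}|^2$ equals $(W^{-1})_{33}\det W$, which is
$\lambda_ec_{13}^2w_2-m_\mu m_\tau s_{13}^2$. We conclude that {\it viable angles
and a phase $\delta$ can be obtained from a Hermitian $M_l$ with
$(M_l)_{11}=0$ if and only if, for at least one sign of $\lambda_e$,}
\begin{equation}
\left|\cos\delta+\frac{(1-3s_{12}^2)w_2-(2-3s_{12}^2)w_1}{3(m_\tau+m_\mu)X}\right|
\leq\frac{\sqrt{8\left(m_\mu m_\tau s_{13}^2-\lambda_ec_{13}^2w_2\right)}}
{3(m_\tau+m_\mu)X}.
\label{window}
\end{equation}

For $m_e,m_\mu\to0$ this interval shrinks to the point
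$|V_{\tau2}|^2=2|V_{\tau1}|^2$. That is the known sum rule \cite{Petcov}, which
assumes that $U_l$ contains no (1,3) rotation. Eq.~(\ref{window}) makes no such
assumption, and it is exact in the masses.

At the best-fit angles the interval is $-0.575\leq\cos\delta\leq0.323$ for
$\lambda_e=+m_e$. The interval for $\lambda_e=-m_e$ contains it and gives
\begin{equation}
-0.623\leq\cos\delta\leq0.365,\qquad |{\cal J}|\geq0.026 .
\end{equation}
This lower bound is more than twice the largest value, $0.0115$, attainable in
Ref.~\cite{Xing}.

CP conservation is in fact excluded throughout the region (\ref{box}). There
$647<w_2<1024$, $12<w_1<27$ and $3(m_\tau+m_\mu)X>2497\,s_{13}>353$. The
fraction on the left of Eq.~(\ref{window}) is then smaller than $137/353$ in
modulus. The right side is smaller than
$[8(m_\mu m_\tau+1024\,m_e/0.020)]^{1/2}/2497<0.525$. Hence
\begin{equation}
(M_l)_{11}=0\quad\Longrightarrow\quad|\cos\delta|<0.92
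\quad\mbox{for all viable angles}.
\label{noCP}
\end{equation}

\section{Further discussion and remarks}

We now show that the list of ans\"atze is complete. {\it Let $M_l$ be
Hermitian, with every entry real or purely imaginary and with at least two of
its six independent entries equal to zero. If $M_l$ is viable, it is equivalent
to $M^{(A)}$, $M^{(B)}$ or $M^{(C)}$.}

Put $\theta_0=\arcsin(1/\sqrt3)\approx35.26^\circ$. Since
$u_1^*=V_{e1}\cos\theta_0+V_{e2}\sin\theta_0$, Eq.~(\ref{box}) implies
\begin{equation}
|u_1|\geq c_{13}\cos(\theta_0+\theta_{12})>0.33,\qquad
|u_1|^2\leq c_{13}^2\leq0.98 .
\label{u1}
\end{equation}
Therefore $M_{11}\leq m_e+m_\tau(1-|u_1|^2)<1590<{\rm Tr}\,M$, and $M_{22}$ and
$M_{33}$ cannot both vanish. The product $\Pi=M_{12}M_{23}M_{31}$ is either real
(possibly zero) or nonzero and imaginary. We treat the two cases in turn.

\medskip\noindent{\bf Real $\Pi$.} Here $M=PTP^\dagger$, with $T$ real
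symmetric, $P={\rm Diag}\{1,p_2,p_3\}$ and $p_2,p_3\in\{1,i\}$. Write
$u=P(x,y,z)^{\rm T}$ with $x>0$. Since $Q$ exchanges $p_2$ and $p_3$, there are
three possibilities.

\begin{itemize}
\item[(i)] $p_2=p_3=i$. Then $q=2yz\leq(y+z)^2/2=s_{13}^2$. This gives
$s_{12}^2\geq1/3$, which is not viable.

\item[(ii)] $p_2=p_3=1$. Then CP is conserved, so $M_{11}\neq0$ by
Eq.~(\ref{noCP}). Also $|y+z|=\sqrt2s_{13}$ and
$|y-z|=\sqrt2c_{13}\sin(\theta_0\mp\theta_{12})$. By Eq.~(\ref{box}) the ratio
$r=|y-z|/|y+z|$ is below $0.371$ or above $5.7$. The smaller of $|y|$ and $|z|$
is $|1-r|/(1+r)>0.45$ times the larger, and it exceeds $0.06$.

\item[(iii)] $p_2=i$, $p_3=1$. Then Eqs.~(\ref{box}) and (\ref{xz}) give
\begin{equation}
0.95\leq x^2\leq0.96,\qquad 0.022<z<0.0854,\qquad |y|>0.18 .
\label{iii}
\end{equation}
\end{itemize}

In both (ii) and (iii), every component satisfies $|u_j|>0.022$ and
$|u_j|^2\leq0.98$. Let $(j,k,l)$ denote a permutation of $(1,2,3)$. If
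$M_{jj}=0$, Eq.~(\ref{proj}) gives
\begin{equation}
|M_{jk}|^2+|M_{jl}|^2=m_\mu m_\tau-D|u_j|^2 .
\label{row}
\end{equation}
Two zeros can be placed in four ways.

(a) {\it Both are off the diagonal.} Then $M$ is block diagonal with distinct
eigenvalues. So $u$ has a vanishing component, a contradiction.

(b) $M_{jj}=M_{jl}=0$. Eq.~(\ref{row}) gives $|M_{jk}|>54$, so
$|M_{jk}u_k|>1.1$. But the eigenvalue equation requires
$|M_{jk}u_k|=m_e|u_j|\leq0.511$.

(c) $M_{jj}=M_{kl}=0$. Order the indices so that $M_{kk}\leq M_{ll}$.
Eigenvalue interlacing gives $M_{kk}\leq\lambda_e$, and hence
$M_{ll}-\lambda_e>1670$. Row $l$ of the eigenvalue equation and
Eq.~(\ref{row}) then imply
\begin{equation}
\frac{|u_l|}{|u_j|}=\frac{|M_{jl}|}{M_{ll}-\lambda_e}
<\frac{\sqrt{m_\mu m_\tau-D|u_j|^2}}{1670}<0.26 .
\label{star}
\end{equation}
By Eq.~(\ref{u1}), $l\neq1$. If $j\neq1$ as well, Eq.~(\ref{star}) excludes
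(ii), and in (iii) it forces $j=2$ and $l=3$. This is pattern A. If $j=1$, only
(iii) is possible. Then $x^2\geq0.95$ sharpens Eq.~(\ref{star}) to
$|u_l|<0.061$, so $l=3$. This is pattern B. In both patterns, $xz>0$ and complex
conjugation fix the signs as in Eq.~(\ref{AB}).

(d) {\it Both are on the diagonal.} One of them is $M_{11}$, so only (iii) is
possible. Let $M_{ll}=S$ be the remaining diagonal entry, and write
$(t_1,t_2,t_3)=(x,y,z)$. Multiply each row of $Tt=\lambda_et$ by the
corresponding component of $t$ and solve for the off-diagonal entries. The
result is
\begin{equation}
2T_{mn}t_mt_n=\pm St_l^2+\lambda_e(1-2t_p^2),\qquad \{m,n,p\}=\{1,2,3\},
\end{equation}
with the plus sign for $p=l$ only. Let $N^2=\sum_{m<n}T_{mn}^2$. Since
$\sum_{m<n}(t_mt_n)^{-2}=(xyz)^{-2}$, we get
\begin{equation}
\frac{St_l^2-m_e}{2|xyz|}\leq N\leq\frac{St_l^2+m_e}{2|xyz|}.
\end{equation}
For $l=3$, Eq.~(\ref{iii}) gives $Sz+m_e/z<149$ and $2|xy|>0.35$, so $N<426$.
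For $l=2$ it gives $N>1700$. However, ${\rm Tr}\,M^2$ fixes
$N^2=m_\mu m_\tau-\lambda_e(m_\tau-m_\mu)$, so that $432<N<435$. Both choices
fail.

\medskip\noindent{\bf Imaginary $\Pi\neq0$.} Both zeros are now diagonal, and
by using $Q$ we may take $M_{11}=M_{22}=0$. As ${\rm Re}\,\Pi=0$, the argument
leading to Eq.~(\ref{fg}) gives $|M_{12}|=f$ and $|M_{13}|^2+|M_{23}|^2=g^2$.
Thus $M=PM^{(C)}P^\dagger$ for some $\alpha$, where
$P={\rm Diag}\{1,\omega,\omega'\}$ and $\omega,\omega'\in\{\pm1,\pm i\}$.

The electron eigenvector is $u=PRo$, with $|u_3|=0.0174$ and
$|u_2|^2=o_2^2+(o_1^2-o_2^2)\sin^2\alpha$. Eqs.~(\ref{box}) and (\ref{erow})
therefore require
\begin{equation}
0.17<|\sin\alpha|<0.233,\qquad 0.80<|u_1+u_2|^2<1 .
\end{equation}
For $\omega=-1$ we have $|u_1+u_2|^2=(o_1-o_2)^2>1.13$. For $\omega=\pm i$ we
have $|u_1+u_2|^2=o_1^2+o_2^2\pm(o_1^2-o_2^2)\sin2\alpha$, which is below $0.67$
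or above $1.32$. Hence $\omega=1$.

If $\omega'=\pm i$, then $|{\rm Re}\,M_{23}|=g|\cos\alpha|>420$. But viable
angles give $630<W_{33}<1005$, so Eq.~(\ref{W}) requires
$|{\rm Re}\,M_{23}|<210$. Hence $\omega'=\pm1$, and this sign can be absorbed by
$\alpha\to\alpha+\pi$. We are left with ansatz C, which completes the proof.

\medskip
These results have three limitations. First, the textures are phenomenological,
and we have not derived them from a flavor symmetry. A possible starting point
is that A and B obey the generalized CP relation $ZM^*Z=M$ with
$Z={\rm Diag}\{1,-1,1\}$. Second, the textures are imposed at low energy, and
renormalization effects are omitted. The choice of charged lepton masses matters
little: a $1\%$ change in $m_\mu/m_\tau$ shifts $s_{12}^2$ in ansatz A by
$0.0002$. Third, the three ans\"atze were selected from a finite list by using
the measured angles, so their real test lies in more precise data.

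JUNO aims at a precision of about $0.5\%$ on $s_{12}^2$ \cite{JUNOprec}. That
would separate A from both C and TM$_1$ by more than five standard deviations.
Long-baseline experiments can distinguish A from B, whose phases differ by about
$26^\circ$. Establishing the upper octant of $\theta_{23}$ would exclude all
three ans\"atze. Establishing CP conservation would also exclude, for
tri-bimaximal neutrinos, every Hermitian $M_l$ with a vanishing (1,1) entry.

\end{document}
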